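\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LC}{\mathcal{P}}
\newcommand{\Wass}{\mathcal{W}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Strong solutions of log-concave Langevin equations]{Strong solutions and tamed Euler schemes for Langevin equations with an arbitrary log-concave invariant measure}
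\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We prove that the Langevin equation of any log-concave probability measure on a Hilbert space, driven by cylindrical noise, has a pathwise unique strong solution. Explicit tamed Euler--Galerkin approximations converge to it in mean square whenever their Gibbs measures converge weakly and the time step is suitably small. Both results follow from a dimension-free estimate: two log-concave Langevin diffusions driven by the same noise stay close if their invariant measures are close in the Wasserstein distance.
\end{abstract}

\section{Introduction}

This paper concerns the well-posedness and the explicit approximation of stochastic evolution equations
\begin{equation}
\label{eq:see}
du(t)=\big[-\nabla\Phi(u(t))+F(u(t))\big]dt+\sqrt2\,dW(t),\quad t\in[0,T],
\end{equation}
in a Hilbert space $H$. The potential $\Phi$ is convex and may grow arbitrarily fast, $F$ is a bounded Lipschitz perturbation, and $W$ is a cylindrical Wiener process on $H$. If $H$ is an $L^2$-space, the noise is space-time white.

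Super-linear drifts can make the explicit Euler scheme diverge, as shown by Hutzenthaler, Jentzen and Kloeden~\cite{HJK1}. Taming the drift restores strong convergence, see~\cite{HJK2} and Sabanis~\cite{Sab}. Gy\"ongy, Sabanis and \v{S}i\v{s}ka~\cite{GSS} carried this method over to monotone stochastic evolution equations. They construct the solution and prove convergence of a tamed Euler--Galerkin scheme under growth and interpolation conditions. Their argument rests on It\^o's formula for the square of the norm, and so needs Hilbert--Schmidt noise. The same is true of the stability theory of Gess and T\"olle~\cite{GT}. For space-time white noise, strong convergence has been obtained for semilinear equations, where the heat semigroup takes care of the noise. See, for example, Gy\"ongy~\cite{Gy}, Becker and Jentzen~\cite{BJ} and, recently, Cui and Sun~\cite{CS}.

Outside the semilinear class it is not even clear what the equation is. The potential is infinite at typical states, and the drift need not be the limit of the discretised drifts. What does retain a meaning is the log-concave measure $\mu$ formally given by $e^{-\Phi}dx$. Ambrosio, Savar\'e and Zambotti~\cite{ASZ} associated a Markov process with every such measure, and proved that weak convergence of the measures implies convergence \emph{in law} of the processes. This does not say that the process is a function of the noise, which is a prerequisite for strong approximation and for multilevel Monte Carlo methods. That property is known in cases where an integration by parts formula identifies the drift, so that monotonicity can be used. See Nualart and Pardoux~\cite{NP}, Da Prato, R\"ockner and Wang~\cite{DR,DRW}, Debussche and Zambotti~\cite{DZ}, and R\"ockner, Zhu and Zhu~\cite{RZZ}. For a general log-concave measure no such formula is available. To our knowledge neither strong existence nor strong stability was known in that generality.

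We prove both. The central result is the following estimate. Let $X$ and $Y$ be stationary Langevin diffusions for two log-concave measures, driven by the same noise, and let $\eps^2=\E|X_0-Y_0|^2$. Then for every $1$-Lipschitz function $f$,
\begin{equation}
\label{eq:intro}
\big(\E|f(X_t)-f(Y_t)|^2\big)^{1/2}\le C\big(\eps+t^{4/9}\eps^{1/9}\big),
\end{equation}
where $C$ is an absolute constant. The dimension and the drifts do not appear, and the two measures may be mutually singular. We deduce that \eqref{eq:see} has a pathwise unique strong solution for every log-concave $\mu$. We also deduce that a spatial discretisation, and any taming which preserves convexity, need only be checked on the Gibbs measures. If these converge, then so does the explicit scheme, under a step restriction of the type used in~\cite{GSS}.

To prove \eqref{eq:intro} we average over a small fraction of the noise. This turns $f(X_t)$, as a function of the initial point, into a random Lipschitz function which lies in the domain of the generator. For such functions we prove an approximate integration by parts formula along any coupling of the two measures. Conditioning on the noise to study strong solutions goes back to Veretennikov and Krylov~\cite{VK} and Le Jan and Raimond~\cite{LJR}, and our uniqueness proof follows their idea. We also use the Bakry--\'Emery estimates~\cite{BGL}, the regularisation of Lasry and Lions~\cite{LL} and the martingale decomposition of Lyons and Zheng~\cite{LZ}. Qualitative convergence of Dirichlet energies under curvature bounds is known from Gigli, Mondino and Savar\'e~\cite{GMS}. Monotone tamings were studied by Johnston and Sabanis~\cite{JS}.

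The generality has a price. Unlike~\cite{GSS}, we treat only additive noise and drifts whose unbounded part is a gradient. We do not claim that the exponent $1/9$ is optimal, and for semilinear equations the rates in the papers cited above are much better.

Section~\ref{sec:main} contains the assumptions, the scheme and the three main theorems. In Section~\ref{sec:apriori} we prove \eqref{eq:intro} for smooth finite dimensional measures, together with the other estimates we need. In Section~\ref{sec:conv} we pass to the limit, identify the equation and prove convergence of the scheme. Section~\ref{sec:ex} gives examples.

\section{Main results}
\label{sec:main}

Let $T>0$ and let $(H,(\cdot,\cdot),|\cdot|)$ be a separable, infinite dimensional real Hilbert space. Let $(\Omega,\F,(\F_t),\P)$ satisfy the usual conditions and carry a cylindrical $(\F_t)$-Wiener process $W$ on $H$. We write $\|\xi\|_q:=(\E|\xi|^q)^{1/q}$ for a random variable, $\|u\|_*:=\|\sup_{t\le T}|u(t)|\|_2$ for a process, and $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. The orthogonal projection onto a subspace $E$ is $\Pi_E$. The letter $C$ denotes absolute constants. The letter $c$ denotes constants which never depend on a dimension or on a discretisation parameter.

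Let $\LC$ be the set of log-concave probability measures on $H$, that is, those satisfying $\mu(\theta A+(1-\theta)B)\ge\mu(A)^\theta\mu(B)^{1-\theta}$ for compact $A,B$ and $\theta\in(0,1)$. We recall some consequences of Borell's work~\cite{Bor}. The set $\LC$ is weakly closed. The support $S_\mu$ of $\mu\in\LC$ is convex, $\mu$ has moments of all orders, and
\begin{equation}
\label{eq:borell}
\int|x|^4d\mu\le C\Big(\int|x|^2d\mu\Big)^2.
\end{equation}
Moments are bounded on tight subsets of $\LC$. Hence weak convergence in $\LC$ is equivalent to convergence in the quadratic Wasserstein distance $\Wass$. If $\lambda_1\ge\lambda_2\ge\dots$ are the eigenvalues of the covariance operator of $\mu$, we put
\[
\sigma_k(\mu):=\Big(\sum_{j>k}\lambda_j\Big)^{1/2},
\]
which tends to zero as $k\to\infty$.

\begin{assumption}
\label{ass:F}
There is $K\ge0$ such that $|F(x)|\le K$ and $|F(x)-F(y)|\le K|x-y|$ for all $x,y\in H$.
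\end{assumption}

This assumption is in force throughout. We call $\mu\in\LC$ \emph{smooth} if $\mu=e^{-\Phi}dx$ on a finite dimensional subspace $E$, where $\Phi\in C^\infty(E)$ is convex and its derivatives of every order $\ge2$ are bounded. For such $\mu$ and $x\in H$, equation \eqref{eq:see} means the classical equation
\begin{equation}
\label{eq:classical}
du=\big[-\nabla\Phi(u)+\Pi_EF(u)\big]dt+\sqrt2\,\Pi_E\,dW,\qquad u(0)=\Pi_Ex .
\end{equation}
Our first result is that its solution map extends continuously to all of $\LC$.

\begin{theorem}[Stability]
\label{thm:stab}
To every $\mu\in\LC$ and $x\in H$ one can assign a continuous $H$-valued process $u^\mu(\cdot,x)$, adapted to the completed filtration of $W$ and starting from the point of $S_\mu$ nearest to $x$, so that the following hold.
\begin{enumerate}[(i)]
\item If $\mu$ is smooth, then $u^\mu(\cdot,x)$ solves \eqref{eq:classical}.
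\item Almost surely, $|u^\mu(t,x)-u^\mu(t,y)|\le e^{Kt}|x-y|$ for all $t,x,y$.
\item If $\mu_\ell\to\mu$ weakly in $\LC$ and $x\in S_\mu$, then $\|u^{\mu_\ell}(\cdot,x)-u^\mu(\cdot,x)\|_*\to0$.
\item Let $F=0$. Let $\xi,\zeta$ be $\F_0$-measurable with laws $\mu,\nu\in\LC$, and let $\eps:=\|\xi-\zeta\|_2$. Then for every $1$-Lipschitz $f:H\to\R$ and $t\in[0,T]$,
\begin{equation}
\label{eq:key}
\big\|f(u^\mu(t,\xi))-f(u^\nu(t,\zeta))\big\|_2\le C\big(\eps+t^{4/9}\eps^{1/9}\big).
\end{equation}
\end{enumerate}
Properties (i) and (iii) determine $u^\mu(\cdot,x)$ for $x\in S_\mu$.
\end{theorem}

Next we characterise $u^\mu$ without reference to approximations. Suppose that $\mu\in\LC$ is not carried by a closed affine hyperplane. (Otherwise one replaces $H$ by the closed affine hull of $S_\mu$.) Let $C^1_b(H)$ be the space of bounded functions with bounded continuous gradient. By~\cite[Theorem 1.2]{ASZ}, the operator $\nabla:C_b^1(H)\to L^2(\mu;H)$ is closable in $L^2(\mu)$. We denote its closure by $\nabla$ as well, and put $L:=-\nabla^*\nabla$. Formally $L=\Delta-(\nabla\Phi,\nabla)$. Let
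\[
\mathcal D:=\{(1-L)^{-1}g:\ g\text{ bounded and Lipschitz on }H\}.
\]
This is a core for $L$. For $\phi\in\mathcal D$ the functions $\phi$, $\nabla\phi$ and $L\phi$ are bounded, by Lemma~\ref{lem:resolvent} below.

\begin{definition}[Solution]
\label{def:sol}
A continuous $(\F_t)$-adapted $H$-valued process $u$ is a solution of \eqref{eq:see} for the measure $\mu$ if the laws of $u(t)$, $t\in[0,T]$, have densities with respect to $\mu$ which are bounded in $L^4(\mu)$, and if for every $\phi\in\mathcal D$ and $t\in[0,T]$, almost surely,
\begin{equation}
\label{eq:ito}
\phi(u(t))=\phi(u(0))+\int_0^t\big[L\phi+(F,\nabla\phi)\big](u(s))\,ds+\sqrt2\int_0^t\big(\nabla\phi(u(s)),dW(s)\big).
\end{equation}
\end{definition}

\begin{theorem}[Existence and uniqueness]
\label{thm:wp}
Let $\mu\in\LC$ not be carried by a closed affine hyperplane. Let $u_0$ be $\F_0$-measurable, with law at most $M\mu$ for some $M<\infty$. Then $u^\mu(\cdot,u_0)$ is a solution of \eqref{eq:see}, and every solution with initial value $u_0$ is indistinguishable from it.
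\end{theorem}

In particular every such solution is a function of $u_0$ and $W$. By Theorem~\ref{thm:stab}(ii), the process started from an arbitrary point of $S_\mu$ is the unique continuous extension of these solutions.

\begin{remark}
The density bound makes the left side and the first two terms on the right of \eqref{eq:ito} continuous maps from $D(L)$ to $L^{3/2}(\Omega)$. By the Burkholder--Davis--Gundy inequality, \eqref{eq:ito} therefore extends to all $\phi\in D(L)$. Suppose that $e\in H$ and $b\in L^2(\mu)$ satisfy $\int(\nabla\psi,e)\,d\mu=\int\psi b\,d\mu$ for all $\psi\in C^1_b(H)$. Then $\phi=(\cdot,e)$ lies in $D(L)$ with $L\phi=-b$, and \eqref{eq:ito} is the usual weak form of \eqref{eq:see} tested with $e$.
\end{remark}

We turn to the scheme. Spatial discretisation and taming are both encoded in a sequence of potentials.

\begin{assumption}
\label{ass:disc}
For each $m\in\N$, $V_m\subset H$ is a subspace of dimension $m$, and $\Phi_m:V_m\to\R$ is convex with $L_m$-Lipschitz gradient, where $L_m\ge1$. The function $e^{-\Phi_m}$ is integrable on $V_m$, and the probability measures $\mu_m\propto e^{-\Phi_m}dx$ converge weakly to a measure $\mu$.
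\end{assumption}

Then $\mu\in\LC$, and every $\mu\in\LC$ arises in this way by Lemma~\ref{lem:dense}. No convergence of the operators $\nabla\Phi_m$ is assumed. Put $\Pi_m:=\Pi_{V_m}$ and $\mathfrak c(m):=mL_m$. Take sequences $m_\ell,n_\ell\to\infty$. Let $\tau_\ell:=T/n_\ell$ and $\kappa_\ell(t):=\tau_\ell\lfloor t/\tau_\ell\rfloor$. Given an $\F_0$-measurable $V_{m_\ell}$-valued $u_\ell(0)$, the explicit scheme is
\begin{equation}
\label{eq:scheme}
u_\ell(t)=u_\ell(0)+\int_0^t\big[-\nabla\Phi_{m_\ell}+\Pi_{m_\ell}F\big](\bar u_\ell(s))\,ds+\sqrt2\,\Pi_{m_\ell}W(t),
\end{equation}
where $\bar u_\ell(s):=u_\ell(\kappa_\ell(s))$.

\begin{theorem}[Convergence]
\label{thm:main}
Let Assumption~\ref{ass:disc} hold and let $\mathfrak c(m_\ell)/n_\ell\to0$. Let $u_0$ be $\F_0$-measurable with values in $S_\mu$, and let $u_\ell(0)\to u_0$ in $L^2(\Omega;H)$. Then $u:=u^\mu(\cdot,u_0)$ satisfies
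\[
\E\sup_{t\le T}|u_\ell(t)-u(t)|^2\to0\quad\text{as }\ell\to\infty .
\]
If moreover the law of $u_0$ is at most $M\mu$ and $u_\ell(0)=\Pi_{m_\ell}u_0$, then for all large $\ell$ and all $k\ge1$,
\begin{equation}
\label{eq:rate}
\sup_{t\le T}\E|u_\ell(t)-u(t)|\le c\Big[\big(\mathfrak c(m_\ell)/n_\ell\big)^{1/2}+\sqrt k\,\Wass(\mu_{m_\ell},\mu)^{1/9}+\sigma_k(\mu)\Big],
\end{equation}
where $c$ depends only on $T$, $K$, $M$ and $\mu$.
\end{theorem}

If $\sigma_k(\mu)$ decays like a power of $k$, the right side of \eqref{eq:rate} can be made algebraic in $\Wass(\mu_{m_\ell},\mu)$ by the choice of $k$.

\section{A priori estimates}
\label{sec:apriori}

Let $\mu=e^{-\Phi}dx$ be smooth on $\R^d$ and let $F=0$. Write $X^x_t$ for the solution of \eqref{eq:classical}, $P_t$ for its semigroup and $L=\Delta-(\nabla\Phi,\nabla)$ for its generator. Since the noise is additive and $\Phi$ is convex, $x\mapsto X_t^x$ is $1$-Lipschitz for every path of $W$. Its derivatives of each order $\ge1$ are bounded by deterministic constants for $t\le T$. The semigroup is symmetric in $L^2(\mu)$. We use the following standard consequences of convexity, see~\cite[Chapters 3 and 4]{BGL}:
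\begin{equation}
\label{eq:BE}
|\nabla P_tv|^2\le P_t|\nabla v|^2,\qquad 2t|\nabla P_tv|^2\le P_t(v^2),\qquad \|\nabla^2v\|_\mu\le\|Lv\|_\mu .
\end{equation}
The first holds for Lipschitz $v\in C^1$ and the second for bounded continuous $v$. The third holds for smooth $v$ with bounded derivatives of every order $\ge1$; the Hessian is measured in the Hilbert--Schmidt norm.

The first lemma approximates a Lipschitz function in the domain of $L$ by a function with Lipschitz gradient, with constants that do not depend on $\mu$ or $d$.

\begin{lemma}
\label{lem:reg}
Let $\mu$ be smooth on $\R^d$. Let $v\in C^2(\R^d)$ be $1$-Lipschitz with $\|Lv\|_\mu\le\Lambda$, where $\Lambda>0$. For every $\eta\in(0,1]$ there is a $1$-Lipschitz $w\in C^1(\R^d)$ with $\sup|w|\le\sup|v|$ and
\[
\|w-v\|_\mu\le\frac{2\eta^2}{\Lambda},\qquad\|\nabla w-\nabla v\|_\mu\le4\eta,\qquad\Lip(\nabla w)\le\frac\Lambda{\eta^3}.
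\]
\end{lemma}

\begin{proof}
Put $h:=\eta^2/\Lambda^2$, $r:=\eta^3/\Lambda$, $g:=P_hv$ and $G:=P_h|\nabla v|^2$. Then $g$ is $1$-Lipschitz and $\|g-v\|_\mu\le h\Lambda$. By \eqref{eq:BE} and $|\nabla v|\le1$,
\begin{equation}
\label{eq:G}
|\nabla g|^2\le G,\qquad|\nabla G|\le h^{-1/2}.
\end{equation}
Following~\cite{LL}, define
\[
q(x):=\inf_y\Big[g(x+y)+\frac{|y|^2}{4r}\Big],\qquad w(x):=\sup_z\Big[q(x+z)-\frac{|z|^2}{2r}\Big].
\]
Both functions are $1$-Lipschitz, $\sup|w|\le\sup|v|$, and $|w-g|\le r$. Hence $\|w-v\|_\mu\le h\Lambda+r\le2\eta^2/\Lambda$.

The function $w(x)+|x|^2/(2r)$ is a supremum of affine functions, so it is convex. The function $q(z)-|z|^2/(4r)$ is concave, and
\[
w(x)-\frac{|x|^2}{2r}=\sup_z\Big[q(z)-\frac{|z|^2}{4r}-\frac{|z-2x|^2}{4r}\Big].
\]
The bracket is jointly concave in $(x,z)$, so the left side is concave. Therefore $w\in C^1$ and $\Lip(\nabla w)\le1/r$.

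Since $g$ and $q$ are $1$-Lipschitz, the infimum can be restricted to $|y|\le4r$ and the supremum to $|z|\le2r$. It follows that
\[
|w(x+a)-w(x)|\le\sup_{|y-x|\le6r}|g(y+a)-g(y)|\quad\text{for all }a\in\R^d.
\]
Letting $a\to0$ and using \eqref{eq:G}, we get $|\nabla w|^2\le G+6r/\sqrt h=G+6\eta^2$. The invariance of $\mu$ gives $\|\nabla w\|_\mu^2\le\|\nabla v\|_\mu^2+6\eta^2$. Integrating by parts, we conclude that
\[
\|\nabla w-\nabla v\|_\mu^2=\|\nabla w\|_\mu^2-\|\nabla v\|_\mu^2+2\int(w-v)Lv\,d\mu\le10\eta^2.\qedhere
\]
\end{proof}

Let $\nu$ be a second smooth measure on $\R^d$, with diffusion $\tilde X$ and generator $\tilde L$. Let $\pi$ be a coupling of $\mu$ and $\nu$, and put $\eps^2:=\int|x-y|^2\pi(dx,dy)$. If $\pi$ is carried by the diagonal, the integral in the next lemma vanishes.

\begin{lemma}[Approximate integration by parts]
\label{lem:ibp}
Let $v,\tilde v\in C^2(\R^d)$ be $1$-Lipschitz with $\|Lv\|_\mu\le\Lambda$ and $\|\tilde L\tilde v\|_\nu\le\Lambda$. Then
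\[
\Big|\int\big[\tilde v(y)Lv(x)+(\nabla\tilde v(y),\nabla v(x))\big]\pi(dx,dy)\Big|\le8\big[(\eps\Lambda)^{1/4}+\eps\Lambda\big].
\]
\end{lemma}

\begin{proof}
We may assume that $\Lambda>0$. Let $w$ be given by Lemma~\ref{lem:reg} for $\tilde v$ and $\nu$. We have $\int[wLv+(\nabla w,\nabla v)]\,d\mu=0$. Subtracting this identity, we bound the integral by
\[
\Lambda\|\tilde v(y)-w(x)\|_\pi+\|\nabla\tilde v(y)-\nabla w(x)\|_\pi\le2\eta^2+\Lambda\eps+4\eta+\Lambda\eps\eta^{-3}.
\]
Take $\eta=\min\{1,(\eps\Lambda)^{1/4}\}$, or let $\eta\to0$ if $\eps=0$.
\end{proof}

\begin{theorem}[A priori estimate]
\label{thm:apriori}
Inequality \eqref{eq:key} holds whenever $\mu$ and $\nu$ are smooth.
\end{theorem}

\begin{proof}
\emph{Step 1: reductions.} Let $\mu$ and $\nu$ live on $E$ and $\tilde E$. Multiply $\mu$ by the Gaussian measure with covariance $\kappa I$ on the orthogonal complement of $E$ in $E+\tilde E$, and add a corresponding independent Gaussian vector to $\xi$. Do the same for $\nu$ and $\zeta$. The equations decouple. The added components are stationary Ornstein--Uhlenbeck processes, which tend to zero in $L^2(\Omega)$ at each time as $\kappa\to0$. So we may assume that $E=\tilde E=\R^d$. By mollification we may assume that $f$ is smooth, with bounded derivatives of every order $\ge1$. We may also assume that $t>0$. Let $\pi$ be the law of $(\xi,\zeta)$. The square of the left side of \eqref{eq:key} is $\int\E|f(X^x_t)-f(\tilde X^y_t)|^2\pi(dx,dy)$.

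\emph{Step 2: averaging over part of the noise.} Fix $\delta\in(0,1]$ and put $\rho:=1-\delta$. Realise the noise as $W=\sqrt\rho\,W^0+\sqrt\delta\,W^1$, with independent Wiener processes $W^0$ and $W^1$. Integrating out $W^1$, define
\[
v_s(x):=\E[f(X_s^x)\,|\,W^0],\qquad\tilde v_s(y):=\E[f(\tilde X_s^y)\,|\,W^0].
\]
For every path of $W^0$ these functions are smooth and $1$-Lipschitz. Their higher derivatives are bounded by deterministic constants.

Let $W^2$ be a third independent Wiener process, and let $Y$ be the diffusion for $\nu$ driven by $\sqrt\rho\,W^0+\sqrt\delta\,W^2$. Given $W^0$, the processes $X$ and $Y$ are independent, so
\[
\E[v_s(x)\tilde v_s(y)]=\E[f(X_s^x)f(Y_s^y)].
\]
The pair $(X,Y)$ has generator $L_x+\tilde L_y+2\rho\sum_i\partial_{x_i}\partial_{y_i}$. Kolmogorov's backward equation gives
\begin{equation}
\label{eq:kolm}
\partial_s\E[v_s(x)\tilde v_s(y)]=\E\big[Lv_s(x)\,\tilde v_s(y)+v_s(x)\,\tilde L\tilde v_s(y)+2\rho(\nabla v_s(x),\nabla\tilde v_s(y))\big].
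\end{equation}
Both sides, and their derivatives in $x$ and $y$, grow at most polynomially. This justifies the differentiations and integrations below.

Take $\nu=\mu$ in \eqref{eq:kolm}, put $y=x$ and integrate with respect to $\mu$. We obtain
\begin{equation}
\label{eq:L2}
\partial_s\E\|v_s\|_\mu^2=-2\delta\,\E\|\nabla v_s\|_\mu^2\ge-2\delta .
\end{equation}
Since $\mu$ is invariant and $v_t$ is a conditional expectation, it follows that
\begin{equation}
\label{eq:noise}
\int\E|f(X_t^x)-v_t(x)|^2\mu(dx)=\|f\|_\mu^2-\E\|v_t\|_\mu^2\le2\delta t.
\end{equation}
Now apply $\sum_i\partial_{x_i}\partial_{y_i}$ to \eqref{eq:kolm}, with $\nu=\mu$, before putting $y=x$. By the last inequality in \eqref{eq:BE},
\[
\partial_s\E\|\nabla v_s\|_\mu^2=\E\big[-2\|Lv_s\|_\mu^2+2\rho\|\nabla^2v_s\|_\mu^2\big]\le-2\delta\,\E\|Lv_s\|_\mu^2 .
\]
The same relations hold for $\tilde v$ and $\nu$. Hence $\Lambda_s^2:=\|Lv_s\|_\mu^2+\|\tilde L\tilde v_s\|_\nu^2$ satisfies
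\begin{equation}
\label{eq:H2}
\E\int_0^t\Lambda_s^2\,ds\le\frac1\delta .
\end{equation}

\emph{Step 3: comparison.} Let $\Psi(s):=\E\int|v_s(x)-\tilde v_s(y)|^2\pi(dx,dy)$, so that $\Psi(0)\le\eps^2$. Let $I_s$ be the integral of Lemma~\ref{lem:ibp} for $v_s$ and $\tilde v_s$. Let $\tilde I_s$ be the same integral with the roles of the two measures exchanged. By \eqref{eq:kolm} and the identity in \eqref{eq:L2},
\[
\Psi'(s)=-2\delta\,\E\int|\nabla v_s(x)-\nabla\tilde v_s(y)|^2\pi(dx,dy)-2\,\E(I_s+\tilde I_s).
\]
We drop the first term and apply Lemma~\ref{lem:ibp} for each path of $W^0$. With $a:=\eps/\sqrt t$, H\"older's inequality and \eqref{eq:H2} give
\[
\Psi(t)\le\eps^2+C\,\E\int_0^t\big[(\eps\Lambda_s)^{1/4}+\eps\Lambda_s\big]ds\le\eps^2+Ct\Big[\Big(\frac a{\sqrt\delta}\Big)^{1/4}+\frac a{\sqrt\delta}\Big].
\]
Combining this with \eqref{eq:noise} and its analogue for $\nu$, we find
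\[
\int\E|f(X^x_t)-f(\tilde X^y_t)|^2d\pi\le C\eps^2+Ct\Big[\delta+\Big(\frac a{\sqrt\delta}\Big)^{1/4}+\frac a{\sqrt\delta}\Big].
\]
If $0<a\le1$, take $\delta=a^{2/9}$. The right side is then at most $C\eps^2+Ct^{8/9}\eps^{2/9}$. If $a>1$, take $\delta=1$, which gives $C\eps^2$. If $a=0$, let $\delta\to0$.
\end{proof}

We now pass from scalar observables to the norm of $H$, take the supremum in time and restore $F$. For smooth $\nu$, let $X^\nu(t,x)$ denote the solution of \eqref{eq:classical} with $F=0$. By monotonicity of $\nabla\Phi$, Theorem~\ref{thm:stab}(ii) holds for smooth measures, and $|u^\nu(t,x)-X^\nu(t,x)|\le Kt$.

\begin{corollary}[Further estimates]
\label{cor:rest}
Let $\mu\in\LC$ and $\eps\in(0,1]$. Let $\nu_1,\nu_2$ be smooth with $\Wass(\mu,\nu_i)\le\eps$. Put
\[
D_0(t,x):=|X^{\nu_1}(t,x)-X^{\nu_2}(t,x)|,\qquad D(t,x):=|u^{\nu_1}(t,x)-u^{\nu_2}(t,x)|.
\]
With $c=c(T,K,\mu)$, for all $k\ge1$, $t\le T$ and $x\in H$,
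\begin{align}
\Big(\int\|D_0(t,y)\|_2^2\,\mu(dy)\Big)^{1/2}&\le c\big(\sqrt k\,\eps^{1/9}+\sigma_k(\mu)\big),\label{eq:c1}\\
\Big(\int\|D_0(\cdot,y)\|_*^2\,\mu(dy)\Big)^{1/2}&\le c\big(\sqrt k\,\eps^{1/27}+\sigma_k(\mu)^{1/3}\big),\label{eq:c2}\\
\E\sup_{s\le T}|u^{\nu_i}(s,x)|^4&\le c(1+|x|^4),\label{eq:c3}\\
\E D(t,x)&\le c\|D_0(t,x)\|_2+c\int_0^t\|D_0(s,x)\|_2\,ds,\label{eq:c4}\\
\E\sup_{s\le T}D(s,x)&\le c\|D_0(\cdot,x)\|_* .\label{eq:c5}
\end{align}
\end{corollary}

\begin{proof}
Take $\xi,\xi_1,\xi_2$ independent of $W$, with laws $\mu,\nu_1,\nu_2$ and $\|\xi-\xi_i\|_2\le\eps$. The processes $X_i:=X^{\nu_i}(\cdot,\xi_i)$ are stationary and reversible. Let $e_1,\dots,e_k$ be orthonormal eigenvectors of the covariance of $\mu$ for $\lambda_1,\dots,\lambda_k$. Let $\Pi$ be the projection onto their span and $z$ the mean of $\mu$. The function $g(x):=|(I-\Pi)(x-z)|$ is $1$-Lipschitz, and
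\begin{equation}
\label{eq:split}
D_0(t,\xi)\le|\Pi(X_1(t)-X_2(t))|+\sum_{i=1}^2\big[g(X_i(t))+|\xi-\xi_i|\big].
\end{equation}
By Theorem~\ref{thm:apriori} and by stationarity,
\begin{equation}
\label{eq:pieces}
\|(X_1(t)-X_2(t),e_j)\|_2\le c\eps^{1/9},\qquad\|g(X_i(t))\|_2\le\sigma_k(\mu)+\eps .
\end{equation}
This proves \eqref{eq:c1}.

Let $f$ be smooth and $1$-Lipschitz. Apply It\^o's formula to $f(X_i)$ on $[0,h]$, both forwards and backwards in time, as in~\cite{LZ}. The drifts cancel, and
\[
2\big[f(X_i(t))-f(X_i(0))\big]=N_t-(\hat N_h-\hat N_{h-t}),
\]
where $N$ and $\hat N$ are martingales whose quadratic variations grow at rate at most $2$. Therefore
\begin{equation}
\label{eq:LZ}
\Big\|\sup_{s\le t\le s+h}|f(X_i(t))-f(X_i(s))|\Big\|_4\le C\sqrt h .
\end{equation}
By approximation this holds for all $1$-Lipschitz $f$. Taking $f=|\cdot|$ and using \eqref{eq:borell} together with
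\[
|u^{\nu_i}(t,x)|\le|X_i(t)|+|x-\xi_i|+KT,
\]
we obtain \eqref{eq:c3}.

Let $Z$ be one of the real processes in \eqref{eq:pieces}, and let $a\le c$ be the bound given there. Divide $[0,T]$ into $n$ equal intervals. By \eqref{eq:LZ}, $\|Z\|_*\le\sqrt n\,a+cn^{-1/4}$. The choice $n=\lceil a^{-4/3}\rceil$ gives $\|Z\|_*\le ca^{1/3}$. Now \eqref{eq:c2} follows from \eqref{eq:split}.

Finally, write $u_i:=u^{\nu_i}(\cdot,x)$ and $\hat W:=W+2^{-1/2}\int_0^\cdot F(u_1)\,ds$. By Girsanov's theorem, $\hat W$ is a cylindrical Wiener process under a measure $\Q$. Since $F$ is bounded, $d\P/d\Q$ has moments of all orders, bounded in terms of $T$ and $K$. The process $u_1$ solves \eqref{eq:classical} for $\nu_1$ with $F=0$ and noise $\hat W$. Let $Y$ solve \eqref{eq:classical} for $\nu_2$ with $F=0$ and noise $\hat W$. Under $\Q$ the process $|u_1-Y|$ has the law of $D_0(\cdot,x)$. By monotonicity,
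\[
|u_2(t)-Y(t)|\le\int_0^t|F(u_2)-F(u_1)|\,ds\le K\int_0^tD(s,x)\,ds.
\]
Gronwall's lemma gives $D(t,x)\le|u_1(t)-Y(t)|+c\int_0^t|u_1-Y|\,ds$. The Cauchy--Schwarz inequality under $\Q$ yields \eqref{eq:c4} and \eqref{eq:c5}.
\end{proof}

The last estimate controls the time discretisation. Arguments of this kind are familiar from Langevin Monte Carlo methods, see for example~\cite{DMM}.

\begin{lemma}
\label{lem:time}
Let Assumption~\ref{ass:disc} hold. Write $m=m_\ell$ and $\tau=\tau_\ell$, and suppose that $\tau L_m\le1/4$. Let $v$ solve \eqref{eq:classical} with $E=V_m$, $\Phi=\Phi_m$ and $v(0)=u_\ell(0)\in L^2(\Omega;H)$. If $z$ is the mean of $\mu_m$, then
\[
\|u_\ell-v\|_*^2\le c(T,K)\,\tau L_m\big(m+\E|u_\ell(0)-z|^2\big).
\]
\end{lemma}

\begin{proof}
Let $x_*$ minimise $\Phi=\Phi_m$. By Jensen's inequality, convexity and integration by parts,
\[
\Phi(z)-\Phi(x_*)\le\int(\nabla\Phi(x),x-x_*)\,\mu_m(dx)=m.
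\]
Also $|\nabla\Phi(x)|^2\le2L_m(\Phi(x)-\Phi(x_*))$. Hence
\[
(\nabla\Phi(x),x-z)\ge\Phi(x)-\Phi(z)\ge\frac{|\nabla\Phi(x)|^2}{2L_m}-m .
\]
For $U_i:=u_\ell(i\tau)$ this gives
\[
\E|U_{i+1}-z|^2\le(1+\tau)\E|U_i-z|^2-\tau\Big(\frac1{L_m}-2\tau\Big)\E|\nabla\Phi(U_i)|^2+c\tau m .
\]
Put $R:=m+\E|U_0-z|^2$. Summation yields $\E\int_0^T|\nabla\Phi(\bar u_\ell)|^2dt\le cL_mR$. By \eqref{eq:scheme}, the process $\Delta:=u_\ell-\bar u_\ell$ then satisfies $\E\int_0^T|\Delta|^2dt\le c\tau R$.

Let $e:=v-u_\ell$ and $G:=\nabla\Phi(v)-\nabla\Phi(\bar u_\ell)$. A convex function with $L_m$-Lipschitz gradient satisfies $(G,v-\bar u_\ell)\ge|G|^2/L_m$. The noise cancels in $e$, so
\[
\frac12\frac d{dt}|e|^2\le-\frac{|G|^2}{L_m}+|G||\Delta|+K|e|(|e|+|\Delta|)\le cL_m|\Delta|^2+c|e|^2 .
\]
Gronwall's lemma completes the proof.
\end{proof}

\section{Convergence}
\label{sec:conv}

We begin by approximating a general measure by smooth ones. Fix an orthonormal basis $(e_i)$ of $H$ and let $E_j:=\operatorname{span}\{e_1,\dots,e_j\}$. Enlarging $\F_0$ if necessary, take independent standard normal variables $\gamma_i$, independent of everything else. For an $H$-valued random variable $\xi$ put
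\[
\xi^{(j)}:=\Pi_{E_j}\xi+\frac1j\sum_{i\le j}\gamma_ie_i .
\]
Let $\mu^{(j)}$ be the law of $\xi^{(j)}$ when $\xi$ has law $\mu$.

\begin{lemma}
\label{lem:dense}
If $\mu\in\LC$, then $\mu^{(j)}$ is smooth and $\Wass(\mu^{(j)},\mu)\to0$. If the law of $\xi$ is at most $M\mu$, then the law of $\xi^{(j)}$ is at most $M\mu^{(j)}$, and $\|\xi^{(j)}-\xi\|_2\to0$.
\end{lemma}

\begin{proof}
Only smoothness needs proof. Projections and convolutions preserve log-concavity, so $\mu^{(j)}=e^{-\Phi}dx$ on $E_j$ with $\Phi$ convex and infinitely differentiable. Let $\mu'$ be the image of $\mu$ under $\Pi_{E_j}$. The derivatives of $j^2|x|^2/2-\Phi(x)$ of order $\ge2$ are constant multiples of the cumulants of the probability measure proportional to $e^{-j^2|x-y|^2/2}\mu'(dy)$. This measure is a Gaussian weight times a log-concave measure. By the Brascamp--Lieb inequality~\cite[Theorem 5.1]{BL}, its centred moments are bounded uniformly in $x$.
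\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\mu\in\LC$ and $x\in S_\mu$, and use the notation of Corollary~\ref{cor:rest}. The map $y\mapsto\|D_0(\cdot,y)\|_*$ is $2$-Lipschitz. The ball $B_r(x)$ has positive $\mu$-measure for every $r>0$. By \eqref{eq:c2},
\[
\|D_0(\cdot,x)\|_*\le2r+c\,\mu(B_r(x))^{-1/2}\big(\sqrt k\,\eps^{1/27}+\sigma_k(\mu)^{1/3}\big).
\]
Choose first $r$ small, then $k$ large, and then $\eps$ small. We see that $\|D_0(\cdot,x)\|_*\to0$ as $\eps\to0$, uniformly in $\nu_1$ and $\nu_2$. By \eqref{eq:c5}, \eqref{eq:c3} and H\"older's inequality, the same holds for $\|D(\cdot,x)\|_*$.

Consequently, for every sequence of smooth measures $\nu_j\to\mu$, the processes $u^{\nu_j}(\cdot,x)$ converge in $\|\cdot\|_*$ to a limit which does not depend on the sequence. Such sequences exist by Lemma~\ref{lem:dense}. We call the limit $u^\mu(\cdot,x)$. It is continuous and adapted to the completed filtration of $W$. It starts from $x$, because $\operatorname{dist}(x,S_{\nu_j})\to0$. For smooth $\mu$ a constant sequence shows that (i) holds.

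The bound in (ii) passes to the limit on a countable dense subset of $S_\mu$. We choose the version of $u^\mu$ which is continuous in $x$, and extend it to $H$ by composing with the nearest point projection onto $S_\mu$. This gives (ii). The final assertion of the theorem follows from Lemma~\ref{lem:dense}.

To prove (iii), let $x_\ell$ be the point of $S_{\mu_\ell}$ nearest to $x$. Then $x_\ell\to x$. Choose smooth $\nu_\ell$ such that
\[
\Wass(\nu_\ell,\mu_\ell)+\|u^{\nu_\ell}(\cdot,x_\ell)-u^{\mu_\ell}(\cdot,x_\ell)\|_*\le1/\ell.
\]
Then $\nu_\ell\to\mu$, so $u^{\nu_\ell}(\cdot,x)\to u^\mu(\cdot,x)$. Now (iii) follows from (ii).

Properties (ii) and (iii) imply $\sup_\ell\|u^{\mu_\ell}(\cdot,y)\|_*\le c(1+|y|)$ for all $y\in H$. Let $\xi_\ell\to\xi$ in $L^2(\Omega,\F_0;H)$, with $\xi\in S_\mu$ almost surely. By (ii), (iii), the independence of $\F_0$ and $W$, and dominated convergence,
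\begin{equation}
\label{eq:random}
\|u^{\mu_\ell}(\cdot,\xi_\ell)-u^\mu(\cdot,\xi)\|_*\to0 .
\end{equation}
Applying Theorem~\ref{thm:apriori} to $\xi^{(j)}$ and $\zeta^{(j)}$, and then \eqref{eq:random}, we obtain (iv).
\end{proof}

To identify the equation we need convergence of the resolvents together with their gradients. Let $\mu$ be as in Theorem~\ref{thm:wp}, and let $L_{(j)}$ be the generator for $\mu^{(j)}$. Functions on $E_j$ are extended to $H$ by composition with $\Pi_{E_j}$. Put $\|\psi\|_{1,\nu}^2:=\|\psi\|_\nu^2+\|\nabla\psi\|_\nu^2$.

\begin{lemma}
\label{lem:resolvent}
Let $g:H\to[-1,1]$ be $1$-Lipschitz. Put $\phi:=(1-L)^{-1}g$ and $\phi_j:=(1-L_{(j)})^{-1}(g|_{E_j})$. Then $\phi_j\in C^2(E_j)$, $|\phi_j|\le1$ and $|\nabla\phi_j|\le1$. Moreover
\begin{equation}
\label{eq:mosco}
\limsup_{j\to\infty}\|\phi_j-\psi\|_{1,\mu^{(j)}}\le\|\phi-\psi\|_{1,\mu}\quad\text{for all }\psi\in C^1_b(H),
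\end{equation}
and $|\phi|\le1$, $|\nabla\phi|\le1$ almost everywhere with respect to $\mu$.
\end{lemma}

\begin{proof}
The bounds on $\phi_j$ follow by writing the resolvent as the Laplace transform of the semigroup. Interior elliptic regularity gives $\phi_j\in C^2$. Also $|L_{(j)}\phi_j|=|\phi_j-g|\le2$. Define
\[
J(\psi):=\int\big(2g\psi-\psi^2-|\nabla\psi|^2\big)d\mu,
\]
and define $J_j$ in the same way with $\mu^{(j)}$. For $\psi\in C^1_b(H)$ the resolvent equations give
\begin{equation}
\label{eq:J}
J(\phi)-J(\psi)=\|\phi-\psi\|_{1,\mu}^2,\qquad J_j(\phi_j)-J_j(\psi)=\|\phi_j-\psi\|^2_{1,\mu^{(j)}}.
\end{equation}
Fix $\eta\in(0,1]$. Let $w_j$ be given by Lemma~\ref{lem:reg} for $\phi_j$, with $\Lambda=2$. Then $w_j\in C_b^1(H)$ and $J_j(\phi_j)\le J_j(w_j)+C\eta^2$. The integrand of $J(w_j)$ is $C\eta^{-3}$-Lipschitz. Hence
\[
J_j(w_j)\le J(w_j)+C\eta^{-3}\Wass(\mu^{(j)},\mu)\le J(\phi)+C\eta^{-3}\Wass(\mu^{(j)},\mu).
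\]
Letting $j\to\infty$ and then $\eta\to0$, we get $\limsup_jJ_j(\phi_j)\le J(\phi)$. Weak convergence gives $J_j(\psi)\to J(\psi)$, so \eqref{eq:mosco} follows from \eqref{eq:J}.

By \eqref{eq:mosco}, the $L^2(\mu)$-norms of $(|\psi|-1)_+$ and $(|\nabla\psi|-1)_+$ are at most $\|\phi-\psi\|_{1,\mu}$. Letting $\psi\to\phi$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
\emph{Existence.} Put $u:=u^\mu(\cdot,u_0)$ and $u_j:=u^{\mu^{(j)}}(\cdot,u_0^{(j)})$. By \eqref{eq:random}, $\|u_j-u\|_*\to0$. Remove $F$ by Girsanov's theorem, as in the proof of Corollary~\ref{cor:rest}. Under the new measure the law of $u_j(t)$ is at most $M\mu^{(j)}$. H\"older's inequality gives
\begin{equation}
\label{eq:density}
\E|\chi(u_j(t))|\le c\|\chi\|_{L^{4/3}(\mu^{(j)})}
\end{equation}
for all Borel functions $\chi$. For bounded continuous $\chi$ we can pass to the limit. Hence \eqref{eq:density} holds for $u$ and $\mu$, which is the density bound in Definition~\ref{def:sol}.

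Let $g$, $\phi$ and $\phi_j$ be as in Lemma~\ref{lem:resolvent}; up to scaling, every element of $\mathcal D$ is such a $\phi$. For $\psi\in C^1_b(H)$, the density bounds give
\[
\E|\nabla\phi_j(u_j(t))-\nabla\phi(u(t))|\le c\|\phi_j-\psi\|_{1,\mu^{(j)}}+\E|\nabla\psi(u_j(t))-\nabla\psi(u(t))|+c\|\psi-\phi\|_{1,\mu}.
\]
Let $j\to\infty$, use \eqref{eq:mosco}, and then let $\psi\to\phi$. We obtain $\nabla\phi_j(u_j(t))\to\nabla\phi(u(t))$ in $L^1(\Omega)$ for each $t$. In the same way $\phi_j(u_j(t))\to\phi(u(t))$. All these variables are bounded by $1$, so they also converge in $L^2([0,T]\times\Omega)$. It\^o's formula gives
\[
\phi_j(u_j(t))=\phi_j(u_j(0))+\int_0^t\big[\phi_j-g+(F,\nabla\phi_j)\big](u_j)\,ds+\sqrt2\int_0^t(\nabla\phi_j(u_j),dW).
\]
Since $L\phi=\phi-g$, the limit of this identity is \eqref{eq:ito}.

\emph{Uniqueness.} Let $v$ be any solution with $v(0)=u_0$. Fix a bounded $\F_0$-measurable real random variable $\zeta$ and a deterministic step function $h:[0,T]\to H$. Put
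\[
Z_t:=\zeta\exp\Big(\int_0^t(h,dW)-\frac12\int_0^t|h|^2ds\Big).
\]
By the density bound,
\[
|\E[Z_t\chi(v(t))]|\le\|Z_t\|_3\|\chi(v(t))\|_{3/2}\le c\|\chi\|_\mu,
\]
and the same holds for $u$. So there is a bounded family $p_t\in L^2(\mu)$ such that
\[
\int p_t\chi\,d\mu=\E\big[Z_t\big(\chi(v(t))-\chi(u(t))\big)\big]\quad\text{for all }\chi\in L^2(\mu).
\]
Let $b_s:=F+\sqrt2\,h(s)$. By \eqref{eq:ito} and It\^o's product rule,
\[
\int p_t\phi\,d\mu=\int_0^t\int p_s\big[L\phi+(b_s,\nabla\phi)\big]d\mu\,ds\quad\text{for }\phi\in\mathcal D.
\]
Both sides are continuous in the graph norm of $L$, so the identity holds for all $\phi\in D(L)$. For $\phi\in D(L^2)$, differentiating $s\mapsto\int p_s\,e^{(t-s)L}\phi\,d\mu$ gives
\[
\int p_t\phi\,d\mu=\int_0^t\int p_s\big(b_s,\nabla e^{(t-s)L}\phi\big)d\mu\,ds .
\]
The spectral theorem yields $\|\nabla e^{sL}\phi\|_\mu\le s^{-1/2}\|\phi\|_\mu$. Therefore
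\[
\|p_t\|_\mu\le c\int_0^t(t-s)^{-1/2}\|p_s\|_\mu\,ds,
\]
and so $p_t=0$ for all $t$.

Let $\mathcal G$ be the completion of $\F_0\vee\sigma(W)$. The variables $Z_T$ span a dense subspace of $L^2(\Omega,\mathcal G)$, and $\E[Z_T|\F_t]=Z_t$. Since $u(t)$ is $\mathcal G$-measurable, we conclude that $\E[\chi(v(t))|\mathcal G]=\chi(u(t))$ for every bounded Borel $\chi$. Applying this to $\chi$ and to $\chi^2$ gives $\E|\chi(v(t))-\chi(u(t))|^2=0$. Thus $v(t)=u(t)$ almost surely for each $t$, and both processes are continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m$. Mollify $\Phi_m$ with an even smooth probability kernel supported in the ball of radius $1/j$. The result is convex, with bounded derivatives of every order $\ge2$. It differs from $\Phi_m$ by at most $L_m/j^2$, and its gradient differs from $\nabla\Phi_m$ by at most $L_m/j$. So the corresponding Gibbs measures $\nu_j$ are smooth and converge to $\mu_m$. By monotonicity and Gronwall's lemma, $u^{\nu_j}(\cdot,x)$ converges uniformly to the solution of \eqref{eq:classical} with potential $\Phi_m$, for every $x\in H$. By Theorem~\ref{thm:stab}(iii), that solution is $u^{\mu_m}(\cdot,x)$.

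The means of the measures $\mu_m$ converge to the mean of $\mu$, and $\tau_\ell L_{m_\ell}\to0$. Lemma~\ref{lem:time} therefore gives, for large $\ell$,
\begin{equation}
\label{eq:timeerr}
\|u_\ell-u^{\mu_{m_\ell}}(\cdot,u_\ell(0))\|_*^2\le c\,\mathfrak c(m_\ell)/n_\ell .
\end{equation}
Together with \eqref{eq:random}, this proves the first assertion.

For the second, take $\ell$ large, write $m=m_\ell$, and let $\Wass(\mu_m,\mu)<\eps\le1$. For large $j$ both $\nu_j$ and $\mu^{(j)}$ are within distance $\eps$ of $\mu$. Integrate \eqref{eq:c4} with respect to the law of $u_0$ and use \eqref{eq:c1}. This gives
\[
\E|u^{\nu_j}(t,u_0)-u^{\mu^{(j)}}(t,u_0)|\le cM\big(\sqrt k\,\eps^{1/9}+\sigma_k(\mu)\big).
\]
Let $j\to\infty$, and then let $\eps$ decrease to $\Wass(\mu_m,\mu)$. Since $u^{\mu_m}(\cdot,u_0)=u^{\mu_m}(\cdot,\Pi_mu_0)$, combining the result with \eqref{eq:timeerr} proves \eqref{eq:rate}.
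\end{proof}

\section{Examples}
\label{sec:ex}

We give two families of examples. In each, the only thing to verify is weak convergence of the Gibbs measures.

The first family consists of the equations
\begin{equation}
\label{eq:ex1}
du\in\big[-Au-\partial\varphi(u)+F(u)\big]dt+\sqrt2\,dW .
\end{equation}
Here $A$ is self-adjoint, with eigenvalues $0<\alpha_1\le\alpha_2\le\dots$ satisfying $\sum_j\alpha_j^{-1}<\infty$. Let $\gamma$ be the centred Gaussian measure with covariance $A^{-1}$. The function $\varphi:H\to[0,\infty]$ is any convex lower semicontinuous function which is finite on a set of positive $\gamma$-measure. We take $\mu\propto e^{-\varphi}\gamma$.

Let $V_m$ be spanned by the first $m$ eigenvectors. Choose $R_m\to\infty$ such that $R_m\sum_{j>m}\alpha_j^{-1}\to0$, and put
\[
\varphi_m(x):=\inf_{y\in H}\Big[\varphi(y)+\frac{R_m}2|x-y|^2\Big],\qquad\Phi_m(x):=\frac12(Ax,x)+\varphi_m(x)\quad\text{for }x\in V_m.
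\]
We have $\varphi_m(\Pi_mx)\le\varphi(x)+R_m|x-\Pi_mx|^2/2$. Lower semicontinuity gives $\liminf_m\varphi_m(\Pi_mx)\ge\varphi(x)$. Hence $e^{-\varphi_m(\Pi_mx)}\to e^{-\varphi(x)}$ in $\gamma$-measure. By dominated convergence, Assumption~\ref{ass:disc} holds with $L_m=1+\alpha_m+R_m$. Any other nonnegative convex taming with Lipschitz gradient and this convergence property can be used instead. If $\varphi$ is the integral of a convex function of $u(x)$, the taming acts pointwise.

The stochastic Ginzburg--Landau equation on an interval, and the stochastic Swift--Hohenberg equation on a torus of dimension at most three, are of this form when driven by space-time white noise. Indeed $r^3-ar$ is the sum of a nondecreasing function and a bounded Lipschitz function. The cubic term can be replaced by a nondecreasing function of any growth. For $A=-\partial_x^2$ on $(0,\pi)$ with Dirichlet conditions and $R_m=\sqrt m$, the step restriction is $m_\ell^3/n_\ell\to0$. This is also the order of the restriction imposed in~\cite{GSS} for the same Galerkin spaces.

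If $\varphi$ vanishes on a closed convex set $S$ with $\gamma(S)>0$ and is infinite elsewhere, then \eqref{eq:ex1} describes reflection in $S$. Theorem~\ref{thm:wp} gives a pathwise unique strong solution for every such $S$, without the regularity conditions of~\cite{RZZ}. For the heat equation on an interval one may take for $S$ a ball in $C^\alpha$ with $\alpha<1/2$. For a system one may take the set of strings lying in a given closed convex neighbourhood of the origin in $\R^d$.

The second family is quasilinear. Let $H=L^2(0,1)$, and let $V_m$ consist of the step functions on the uniform grid, with values $v_1,\dots,v_m$. Put $v_0:=0$. Let $U:\R\to\R$ be even, convex and non-constant, and define
\[
U_m(r):=\inf_{s\in\R}\Big[U(s)+\frac m2|r-s|^2\Big],\qquad\Phi_m(v):=\sum_{i=1}^mU_m\big(\sqrt m\,(v_i-v_{i-1})\big).
\]
Then we can take $L_m=4m^3$. For $U(r)=|r|^p/p$ with $p\ge1$, the scheme is a tamed finite difference approximation of
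\[
du=m^{1-p/2}\,\partial_x\big(|\partial_xu|^{p-2}\partial_xu\big)dt+\sqrt2\,dW .
\]
Under $\mu_m$ the variables $\sqrt m\,(v_i-v_{i-1})$ are independent, with density proportional to $e^{-U_m}$. Their fourth moments are bounded, and their variance tends to
\[
\varsigma^2:=\int r^2e^{-U(r)}dr\Big/\int e^{-U(r)}dr.
\]
By Donsker's theorem, $\mu_m$ converges to the law of $\varsigma$ times a Brownian motion. Apply Theorem~\ref{thm:stab}(iii) to the spectral truncations of this Gaussian measure. It shows that for $F=0$ the process $u^\mu$ solves the \emph{linear} equation
\[
du=\varsigma^{-2}\partial_x^2u\,dt+\sqrt2\,dW,\qquad u(t,0)=\partial_xu(t,1)=0 .
\]
By Theorem~\ref{thm:main}, the nonlinear schemes converge to it in mean square, uniformly on $[0,T]$ and with the same noise, provided that $m_\ell^4/n_\ell\to0$. Limits of this kind are known in law as equilibrium fluctuation theorems, see~\cite{GOS,ASZ}. The coefficient $\varsigma^{-2}$ cannot be found by applying $\nabla\Phi_m$ to smooth functions, which is why Assumption~\ref{ass:disc} is phrased in terms of measures.

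If $U'$ is Lipschitz, we may take $U_m=U$, and $L_m$ is of order $m^2$. Skorokhod embedding then gives $\Wass(\mu_m,\mu)\le cm^{-1/4}$. Since $\sigma_k(\mu)\le ck^{-1/2}$, estimate \eqref{eq:rate} yields an algebraic strong rate.

\end{document}
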